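# Universal scaling limits of multi-trace matrix models, and the two branches of $(2m+1,2)$ Liouville gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergère and Eynard showed that, at an edge where the eigenvalue density vanishes like $x^{m+1/2}$, the correlators of a single-trace matrix model converge, genus by genus, to the determinantal correlators of the $(2m+1,2)$ minimal model. We remove the single-trace hypothesis. For an action which is an arbitrary polynomial in the traces, the limit is unchanged as long as a certain Hessian is invertible. When that Hessian degenerates generically, the determinantal formulae must be averaged over the KdV time $t$, with weight $e^{\bar t t}\tau(t)$. This is the dual branch of Liouville gravity predicted by Klebanov and Hashimoto. We prove both statements in every genus, and also for convergent integrals, as limits in law of the eigenvalues. In the convergent case we realize the dual branch with a wall at the edge, and show that it cannot occur without one. As an application we count large stuffed maps of any genus $g\geq2$, and find three universality classes.

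## 1 Introduction

This article deals with double scaling limits of a random $N\times N$ hermitian matrix $M$ whose action is a polynomial in the traces
$$p_j=\frac1N\operatorname{tr}M^j,\qquad \mathbf p=(p_1,\dots,p_d).$$

When the action is linear in $\mathbf p$, the main theorem of [BE] identifies the limit, in each genus, with the $(2m+1,2)$ minimal model. The argument was completed and extended to the other minimal models in [BBE]. For convergent integrals, the limit kernel was obtained in [CV] for $m=2$ and in [DDL] for all even $m$; see also [CIK, Cl], and [DHL] for the Ising two-matrix model. All these models are determinantal at finite $N$. A product of traces destroys that structure.

Physicists found that a tuned double-trace term changes the exponent $\gamma_{\rm string}=-1/(m+1)$ into $1/(m+2)$ [DDSW, Kl]. It was argued in [KH, BDKS] that the new theory is a Laplace transform of the old one. The mathematical results that we know for multi-trace models concern non-critical points [Bo, BGK], regular edges [KV], the planar limit [DG], or particular double-trace models leading to Painlevé I [HKP].

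Our method is to write a multi-trace model as a superposition of single-trace ones, and to measure the fluctuations of their potential against the width of the critical window. In section 2.3 we define *ordinary* critical points, where the Hessian of the energy is invertible, and *dual* ones, where it degenerates generically. For every $m\geq1$ we prove the following.

- **Theorem 3.1.** In every genus, the theorem of [BE] holds at ordinary points. At dual points it holds after a Laplace transform in $t$.
- **Theorem 3.2.** For maps with non-negative weights no hypothesis on the Hessian is needed. There are three universality classes.
- **Theorem 4.1.** For convergent integrals, the eigenvalues converge in law to a determinantal process $\mathbb P^t$ at ordinary points. At dual points they converge to
$$\boxed{\ \frac1{\bar\tau(\bar t)}\int_{\mathbb R}e^{\bar tt}\,\tau(t)\,\mathbb P^t\,dt,\qquad \bar\tau(\bar t)=\int_{\mathbb R}e^{\bar tt}\,\tau(t)\,dt.\ }\tag{1.1}$$

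The Laplace transform is the idea of [KH]. Stabilizing 2d gravity by a wall is the idea of [DJM]. Our treatment of the degenerate direction is modelled on the critical Curie–Weiss model [EN, MN].

### 1.1 Example: the two branches of pure gravity

For $m=1$, up to additive constants,
$$\ln\tau\sim-\frac2{15}t^{5/2}-\frac1{48}\ln t+\frac7{2880}t^{-5/2}+\dots,$$
$$\ln\bar\tau\sim\frac15(3\bar t)^{5/3}-\frac{13}{72}\ln\bar t+\frac{257}{1280}(3\bar t)^{-5/3}+\dots$$
The formal series $\mathsf u=-2(\ln\tau)''$ solves the Painlevé I equation $\mathsf u^2-\mathsf u''/3=t$.

### 1.2 Eigenvalue statistics point of view

Let $I$ be a compact interval. Let $U_0(\mathbf p;s)$ be a real polynomial in $\mathbf p$, analytic in a parameter $s$. We consider the probability law on $I^N$
$$\frac1{Z}\prod_{i<j}(\lambda_i-\lambda_j)^2\,\exp\Big(-\frac N2\sum_i\lambda_i^2+N^2U_0(\mathbf p;s)\Big)\prod_id\lambda_i .\tag{1.2}$$
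We assume that at $s=s_c$ the energy
$$\mathcal E(\mu)=\iint\ln\frac1{|x-x'|}\,d\mu\, d\mu+\int\frac{x^2}2d\mu-U_0(\mathbf p(\mu);s_c)$$
has a unique minimizer $\mu_c$, with moments $\mathbf p_c$. By the variational conditions, $\mu_c$ is the equilibrium measure on $I$ of the potential $V_{\mathbf q_c}$, where
$$V_{\mathbf q}(x)=\frac{x^2}2-\sum_{j=1}^dq_jx^j,\qquad \mathbf q_c=\nabla U_0(\mathbf p_c;s_c).$$

We also assume that $\mu_c$ has a single singular point:

- Its support is an interval $[b_c,a_c]$. The density is positive inside, and the variational inequality is strict outside.
- The point $b_c$ is interior to $I$, and the density vanishes there like a square root.
- At $a_c$ the density vanishes to order $m+\frac12$, with $m\geq1$.

We say that there is a **wall** if $a_c$ is the right end of $I$. Without a wall, the variational inequality forces $m$ to be even.

### 1.3 Formal models and combinatorics point of view

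Take finitely many complex polynomials $P_h(p_3,\dots,p_d)$, $h\ge 0$, without constant term, and set
$$U_h(\mathbf p;s)=s^{2h-2}P_h\big(s^{5/2}p_3,\dots,s^{1+d/2}p_d\big),$$
$$Z=\Big\langle\exp\sum_hN^{2-2h}U_h(\mathbf p;s)\Big\rangle .$$
The average is for the Gaussian weight $e^{-N\operatorname{tr}M^2/2}$, order by order in $\sqrt s$. We write
$$\ln Z=\sum_gN^{2-2g}\hat f_g,\qquad\Big\langle\prod_{i=1}^n\operatorname{tr}\frac1{x_i-M}\Big\rangle_{c}=\sum_gN^{2-2g-n}\hat\omega_n^{(g)},$$
where the cumulants are those of the interacting model, and $\hat\omega_0^{(g)}=\hat f_g$.

A monomial $p_{j_1}\cdots p_{j_k}$ of $P_h$ represents a cell of genus $h$ with $k$ boundaries, of lengths $j_1,\dots,j_k$. Surfaces glued from such cells are the *stuffed maps* of [Bo]. By Wick's theorem,
$$\hat f_g=\sum_n\mathcal N_g(n)\,s^{n+2g-2},$$
where $\mathcal N_g(n)$ is the weighted number of connected stuffed maps of genus $g$ with $n$ vertices. Usual maps correspond to a linear $P_0$, and $P_h=0$ for $h\geq1$.

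We denote by $f_g=\omega_0^{(g)}$ and $\omega_n^{(g)}$, without hats, the same quantities for the single-trace potential $V_{\mathbf q}$. They are the spectral invariants of its one-cut curve [EO, E].

## 2 Spectral curves and minimal models

### 2.1 A curve with a free endpoint

Let $\sigma(x)=(x-a)(x-b)$, let $(\ )_+$ denote the polynomial part at infinity, and put
$$\hat y=\frac{h(x)}{\sqrt{\sigma(x)}},\qquad h=\tfrac12\big(V_{\mathbf q}'\sqrt\sigma\big)_+-1,\qquad \tfrac12V_{\mathbf q}'-\hat y=\frac1x+\sum_{j\geq1}\frac{p_j}{x^{j+1}} .\tag{2.1}$$
For real data, the last function is the Stieltjes transform of a signed unit measure on $[b,a]$, whose effective potential is constant on $[b,a]$. The one-cut curve is given by $h(a)=h(b)=0$, and then $\mathbf p=\nabla f_0$.

A *critical point of order $m$* is a triple $(\mathbf q_c,a_c,b_c)$ at which $h$ has a simple zero at $b_c$ and a zero of order $m+1$ at $a_c\neq b_c$. We define $A\neq0$ by
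$$\hat y\sim(-1)^mc_mA\,(x-a_c)^{m+1/2},\qquad c_m=(m+1)\int_0^1(1-\zeta^2)^md\zeta .$$
In the setting of section 1.2 we have $A>0$.

Since $\frac d{db}[h(b)]=\frac12h'(b)\neq0$, the equation $h(b)=0$ determines $b$ analytically near the critical point. From now on $(a,\mathbf q)$ are the independent variables. We define $y_k$, the vector $\ell$ and the matrix $C$ by
$$\hat y=\sum_{k\geq0}y_k(x-a)^{k-1/2},\qquad e(x)=\frac{\sqrt{a-b}}{2(x-a)\sqrt\sigma}=\sum_j\frac{\ell_j}{x^{j+1}},\qquad C=\partial_{\mathbf q}\mathbf p .$$
The matrix $C$ is the usual planar covariance of the traces [E]. With $x=\alpha+\gamma(z+1/z)$ and $a,b=\alpha\pm2\gamma$,
$$C_{ij}=\sum_{k\geq1}k\,[z^k]x^i\,[z^k]x^j .\tag{2.2}$$
It is symmetric, and positive definite for real $a\neq b$.

**Lemma 2.1.** *We have $\partial_a\hat y=y_0\,e$, $\ \partial_a\mathbf p=-y_0\,\ell$ and $\partial_{\mathbf q}y_0=-\ell/2$.*

**Proof.** The function $\partial_a\hat y$ is a polynomial divided by $(x-a)\sqrt\sigma$, and it is $O(x^{-2})$ at infinity. So it is a multiple of $e$, and the singularity at $a$ fixes the factor. In the same way $\partial_b\hat y$ is proportional to $h(b)=0$, so the variation of $b$ plays no role. Expanding at infinity gives the second identity. Finally,
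$$\partial_{q_j}y_0=-\frac1{2\sqrt{a-b}}\oint\frac{dx}{2\pi i}\,jx^{j-1}\sqrt{\frac{x-b}{x-a}},$$
and an integration by parts gives the third. $\square$

Below, $\ell$ and $C$ stand for their critical values unless an argument is shown. We set
$$a=a_c-\epsilon,\qquad\mathbf q=\mathbf q_c+\mathbf w,\qquad T=-\ell\cdot\mathbf w,\qquad\beta=\frac{m+1}{2(m+2)} .$$

**Lemma 2.2.** *For $0\le k\le m+1$,*
$$y_k=(-1)^mc_mA\binom{m+1/2}{m+1-k}(-\epsilon)^{m+1-k}+O\big(|\epsilon|^{m+2-k}+|\mathbf w|\big).\tag{2.3}$$
*Moreover*
$$y_0=\tfrac12(T-A\epsilon^{m+1})+O\big(|\epsilon|^{m+2}+|\epsilon||\mathbf w|+|\mathbf w|^2\big),\tag{2.4}$$
$$C(a,\mathbf q)=C-\tfrac\epsilon2\,\ell\ell^{\mathsf T}+O\big(|\epsilon|^2+|\mathbf w|\big).\tag{2.5}$$
*If $y_0=0$, then $\epsilon^{m+1}=O(|\mathbf w|)$ and*
$$\mathbf p(a,\mathbf q)-\mathbf p(a_c,\mathbf q)=\beta A\epsilon^{m+2}\ell+O\big(|\epsilon|^2|\mathbf w|+|\epsilon||\mathbf w|^2\big).\tag{2.6}$$

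**Proof.** Lemma 2.1 gives $\partial_ay_k=(k+\frac12)y_{k+1}+O(y_0)$. At the critical point $y_0=\dots=y_m=0$. Repeated integration at $\mathbf w=0$ gives first $y_0=O(\epsilon^{m+1})$, and then (2.3).

Formula (2.4) follows from $c_m\binom{m+1/2}{m+1}=\frac12$ and $\partial_{\mathbf q}y_0=-\ell/2$. Formula (2.5) follows from $\partial_aC=\partial_{\mathbf q}(-y_0\ell)$. For (2.6), integrate $\partial_a\mathbf p=-y_0\ell$ using (2.4). $\square$

### 2.2 The $(2m+1,2)$ model

In a convenient normalization, the spectral curve of the minimal model is
$$\xi=z^2-u,\qquad u^{m+1}=t,$$
$$y=(-1)^mc_m\big((z^2-u)^{m+1/2}\big)_+=(m+1)\int_0^z(u-z^2+\zeta^2)^md\zeta .\tag{2.7}$$
Let $W_n^{(g)}(\xi_1,\dots,\xi_n;t)$ and $F_g=W_0^{(g)}$ be its spectral invariants, with the same sign conventions as $\omega_n^{(g)}$. Derivatives in $t$ are taken at fixed $\xi_i$. In the lowest cases,
$$F_0'=-\beta u^{m+2},\qquad F_0''=-\frac u2,\qquad F_1=-\frac m{24}\ln u,$$
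$$\partial_tW_1^{(0)}=-\frac1{2z},\qquad W_2^{(0)}=\frac1{4z_1z_2(z_1+z_2)^2}.$$
We put $\Lambda=A\epsilon^{m+3/2}$ and $x_i=a_c+\epsilon\xi_i$.

**Theorem 2.1** ([EO, theorem 8.1], [BE], [BBE]). *Let one-cut curves tend to a critical one, with $\hat y(a_c+\epsilon\xi)/(A\epsilon^{m+1/2})\to y(\xi)$ and $t\ne0$. Then, for $2g-2+n>0$,*
$$\Lambda^{2g-2+n}\epsilon^n\,\omega_n^{(g)}(x_1,\dots,x_n)\longrightarrow W_n^{(g)}(\xi_1,\dots,\xi_n;t).$$
*The $W_n^{(g)}$ and $F_g$ are the coefficients of the WKB expansions of the determinantal correlators and of the free energy of the $(2m+1,2)$ model.*

Each spectral invariant is a finite sum of contour integrals. The convergence is therefore uniform in any parameter in which that of the curve is uniform. This allows us to differentiate.

**Lemma 2.3.** *Consider one-cut curves with $a=a_c-\epsilon$, $\epsilon\to0$ and $\mathbf w=O(\epsilon^{m+1})$. Let $\chi=2-2g-n-k$. If $\chi<0$, or if $\chi=0$ and $n\geq1$, then*
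$$\epsilon^n\,\partial_{\mathbf q}^k\omega_n^{(g)}=\Lambda^\chi\epsilon^{k/2}\Big[(-\ell)^{\otimes k}\,\partial_t^kW_n^{(g)}\big|_{t=1}+o(1)\Big].\tag{2.8}$$

**Proof.** Replace $\mathbf q$ by $\mathbf q+A\epsilon^{m+1}\boldsymbol\eta$, with $\boldsymbol\eta$ in a small complex ball. By (2.4) and Rouché's theorem, the endpoint moves analytically to $a_c-\epsilon(u+o(1))$, where $u^{m+1}=t=1-\ell\cdot\boldsymbol\eta$. By (2.3) the rescaled curve tends to (2.7), uniformly in $\boldsymbol\eta$. So theorem 2.1 holds uniformly.

The cases with $2g-2+n\leq0$ are explicit, and are also uniform in $\boldsymbol\eta$:

- $(\nabla^2f_0-C)/\epsilon\to-\frac u2\ell\ell^{\mathsf T}$, by (2.5).
- $\epsilon^{1/2}\partial_{\mathbf q}\omega_1^{(0)}\to\ell/(2z)$, by lemma 2.1.
- $\epsilon^2\omega_2^{(0)}\to W_2^{(0)}$.
- $f_1+\frac1{24}\ln y_1$ is analytic in $(a,\mathbf q)$ at the critical point [E].

Cauchy's formula in $\boldsymbol\eta$ now gives (2.8). $\square$

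### 2.3 Two kinds of critical points

In a multi-trace model, the planar limit is the one-cut curve whose couplings solve
$$\mathbf q=\nabla U_0(\mathbf p;s),\qquad\mathbf p=\nabla f_0(\mathbf q).\tag{2.9}$$
Suppose that this curve is critical of order $m\geq1$ at $s=s_c$. Put $\delta=s-s_c$ and
$$D=\nabla^2U_0(\mathbf p_c;s_c),\qquad\mathbf k=\partial_s\nabla U_0(\mathbf p_c;s_c).$$

**Definition 2.1.**

- The critical point is **ordinary** if $1-DC$ is invertible and $\kappa:=\ell\cdot(1-DC)^{-1}\mathbf k\neq0$.
- It is **dual** if $\ker(1-DC)$ is spanned by a vector $\mathbf v$ with $\ell\cdot\mathbf v=1$, and $\kappa:=\mathbf k\cdot C\mathbf v\neq0$.

The condition $\kappa\neq0$ says that $s$ is a transversal parameter. For a single-trace action, $D=0$.

## 3 The limit in every genus

### 3.1 Graph expansion

Consider connected graphs with $n$ labelled external legs, and with black and white vertices. Vertex $i$ has a genus $g_i$, carries $n_i$ external legs and meets $k_i$ half-edges. White vertices carry no external leg. The genus of the graph is $\sum g_i$ plus its first Betti number.

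Call a vertex *trivial* if $g_i=n_i=0$ and $k_i\leq2$. Let $\mathcal G_{g,n}$ be the finite set of graphs of genus $g$ with no trivial vertex. Throughout section 3 we assume $2g-2+n>0$ or $(g,n)=(0,2)$.

The following lemma is a form of the stationary phase expansion; compare [BS].

**Lemma 3.1.** *Let $(\mathbf q,\mathbf p)$ be the formal solution of (2.9). Then $\hat\omega_n^{(g)}$ is the sum over $G\in\mathcal G_{g,n}$ of $1/|\mathrm{Aut}\,G|$ times the contraction of the following tensors:*

- *$\partial_{\mathbf q}^{k_i}\omega_{n_i}^{(g_i)}$ at each black vertex;*
- *$\partial_{\mathbf p}^{k_i}U_{g_i}$ at each white vertex;*
- *on each edge, the block matching the colours of its ends in*
$$\Pi=\begin{pmatrix}-\nabla^2f_0&1\\1&-\nabla^2U_0\end{pmatrix}^{-1}.$$

*The black–black block is $(1-\nabla^2U_0\nabla^2f_0)^{-1}\nabla^2U_0$.*

**Proof.** The operator $N^{-2}\partial_{q_j}$ inserts $p_j$, so
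$$Z=\exp\Big(\sum_hN^{2-2h}U_h(N^{-2}\partial_{\mathbf q};s)\Big)\exp\Big(\sum_gN^{2-2g}f_g(\mathbf q)\Big)\Big|_{\mathbf q=0}.$$
The same holds with sources for the resolvents. By Leibniz's rule, $\hat\omega_n^{(g)}$ is a sum over all connected bipartite graphs of genus $g$, with tensors evaluated at $0$. Each white vertex has bounded valence and carries a positive power of $\sqrt s$, so the sum is finite at each order.

Erase univalent trivial vertices repeatedly, and then replace each chain of bivalent trivial vertices by one edge. The result lies in $\mathcal G_{g,n}$. The generating series of the erased rooted trees satisfy (2.9). By Taylor's formula, grafting these trees back moves the point of evaluation to $(\mathbf q,\mathbf p)$. The chains form geometric series, whose sums are the blocks of $\Pi$. $\square$

The sum is finite, so the identity persists under analytic continuation in $s$.

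### 3.2 The dual minimal model

**Definition 3.1.** The dual correlators are the sums over the graphs of $\mathcal G_{g,n}$ having only black vertices:
$$\bar W_n^{(g)}=\sum_G\frac{(2/u)^{\#\mathrm{edges}}}{|\mathrm{Aut}\,G|}\prod_i\partial_t^{k_i}W_{n_i}^{(g_i)},\qquad\bar F_g=\bar W_0^{(g)} .\tag{3.1}$$

Since $2/u=-1/F_0''$, this is the Feynman expansion of the average over $t$ with weight $e^{\bar tt}\tau(t)$, around the saddle point $\bar t=\beta u^{m+2}$. For example,
$$\bar W_2^{(0)}=\frac1{4z_1z_2}\Big(\frac1{(z_1+z_2)^2}+\frac2u\Big).$$
The determinantal formulae of [BE] never produce the second term.

### 3.3 Double scaling limit

**Theorem 3.1.** *Suppose that the solution of (2.9), continued along a path, tends to a critical point of order $m\geq1$ as $s\to s_c\neq0$. Let $\epsilon=a_c-a(s)$, $\Lambda=A\epsilon^{m+3/2}$ and $x_i=a_c+\epsilon\xi_i$.*

*(i) At an ordinary point, $\kappa(s_c-s)\sim A\epsilon^{m+1}$, and*
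$$\Lambda^{2g-2+n}\epsilon^n\,\hat\omega_n^{(g)}(x_1,\dots,x_n)\longrightarrow W_n^{(g)}(\xi_1,\dots,\xi_n)\big|_{u=1}.$$

*(ii) At a dual point, $\kappa(s_c-s)\sim\beta A\epsilon^{m+2}$, and*
$$\Lambda^{2g-2+n}\epsilon^n\,\hat\omega_n^{(g)}(x_1,\dots,x_n)\longrightarrow\bar W_n^{(g)}(\xi_1,\dots,\xi_n)\big|_{u=1}.$$

For a single-trace action, (i) is the theorem of [BE].

**Proof.** Inserting (2.6) in (2.9) gives
$$(1-DC)\mathbf w=\mathbf k\delta+\beta A\epsilon^{m+2}D\ell+O\big(|\epsilon|^2|\mathbf w|+|\mathbf w|^2+|\delta|^2\big),\tag{3.2}$$
where $\epsilon^{m+2}=o(|\mathbf w|)$. For a graph, put $\chi_i=2-2g_i-n_i-k_i$, so that $\sum\chi_i=2-2g-n$. A white vertex has $\chi_i<0$ and $k_i\leq3|\chi_i|$, and its tensor stays bounded.

(i) Equation (3.2) gives $\mathbf w\sim(1-DC)^{-1}\mathbf k\,\delta$. By (2.4), $A\epsilon^{m+1}\sim-\kappa\delta$. So lemma 2.3 applies, and $\Pi$ is bounded. After multiplication by $\Lambda^{2g-2+n}\epsilon^n$, a black vertex is $O(\epsilon^{k_i/2})$ and a white vertex is $O(\Lambda^{|\chi_i|})$. Only the graph with one black vertex and no edge survives.

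(ii) We have $DC\mathbf v=\mathbf v$, so $C\mathbf v$ spans the left kernel of $1-DC$. Pairing (3.2) with it gives
$$\kappa\delta+\beta A\epsilon^{m+2}=O\big(|\epsilon|^2|\mathbf w|+|\mathbf w|^2+|\delta|^2\big).\tag{3.3}$$
Hence $\delta=o(|\mathbf w|)$, and (3.2) gives $\mathbf w\sim-T\mathbf v$. By (2.4), $T\sim A\epsilon^{m+1}$, so lemma 2.3 applies. As $m\geq1$, (3.3) now gives $-\kappa\delta\sim\beta A\epsilon^{m+2}$.

By (2.5),
$$1-\nabla^2U_0\nabla^2f_0=1-DC+\tfrac\epsilon2D\ell\ell^{\mathsf T}+O(\epsilon^2).$$
The matrix element of the perturbation between $C\mathbf v$ and $\mathbf v$ is $\epsilon/2+O(\epsilon^2)$. The inverse is therefore $\frac2\epsilon\mathbf v(C\mathbf v)^{\mathsf T}+O(1)$. So $\Pi=O(1/\epsilon)$, and its black–black block is $\frac2\epsilon\mathbf v\mathbf v^{\mathsf T}+O(1)$.

Share the factor $1/\epsilon$ of each edge between its two ends. After normalization, a black vertex then has a finite limit, by (2.8). A white vertex is
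$$O\big(|\Lambda|^{|\chi_i|}|\epsilon|^{-k_i/2}\big)=O\big(|\epsilon|^{m|\chi_i|}\big),$$
which tends to $0$. In the remaining graphs each edge contributes $2(\ell\cdot\mathbf v)^2=2$. This is (3.1) at $u=1$. $\square$

### 3.4 Limits of large stuffed maps

Let $G_g=\sum1/|\mathrm{Aut}\,G|$, summed over connected trivalent graphs with first Betti number $g$. Here $F_g$ and $\bar F_g$ are taken at $m=1$, $u=1$.

**Theorem 3.2.** *Let the $P_h$ have non-negative coefficients, and let the monomial $p_3$ (the triangle) occur in $P_0$. There are constants $s_c,c>0$ such that, for all $g\geq2$, as $n\to\infty$,*
$$\mathcal N_g(n)\sim\frac{B_g\,c^{g-1}}{\Gamma(\eta(g-1))}\;n^{\eta(g-1)-1}\,s_c^{-n}.$$
*The pair $(\eta,B_g)$ is $(\frac52,F_g)$, $(\frac53,\bar F_g)$ or $(\frac32,G_g)$, and the case does not depend on $g$.*

The first case is the familiar law for usual maps [Ga]. In genus $2$, the three constants are $\frac7{2880}$, $\frac{257}{1280}$ and $\frac5{24}$.

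**Proof.** With $R=\gamma^2$, the one-cut conditions read
$$\alpha=\sum_jjq_j[z^0]x^{j-1},\qquad R=1+\gamma\sum_jjq_j[z^{-1}]x^{j-1}.$$
The series $\alpha,R,\mathbf q,\mathbf p$ in $\sqrt s$ have non-negative coefficients. By parity $R$ is a series in $s$, and its first two coefficients are positive, thanks to the triangle. The last term above is divisible by $R$, so $R$ never vanishes.

Write $\hat y=\frac12Q\sqrt\sigma$, where $Q=(V_{\mathbf q}'/\sqrt\sigma)_+$. Then $1-Q(x)$ is a polynomial in $x,\alpha,R,\mathbf q$ with non-negative coefficients, which contains the terms $jq_jx^{j-2}$. The implicit function theorem applies to the planar equations wherever
$$Q(a)\,Q(b)\det(1-\nabla^2U_0\nabla^2f_0)\neq0 .\tag{3.4}$$
By lemma 3.1, $\hat f_g$ is algebraic, and it is analytic at such points.

*The dominant singularity.* Let $\rho_1=1-Q(a)$, and let $\rho_2$ be the spectral radius of $\nabla^2U_0\nabla^2f_0$. Both are non-decreasing in $s\geq0$ and vanish at $0$. Let $s_c$ be the supremum of the $s$ at which the series converge and $\rho_1,\rho_2<1$.

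Since $\rho_1\geq\sum jq_ja^{j-2}$, with $a\geq2$ and $q_3\geq\mathrm{const}\cdot\sqrt s$, the number $s_c$ is finite and all the series converge there. Also $|b|<a$, so $Q(b)\neq0$. By Pringsheim's theorem, $\max(\rho_1,\rho_2)=1$ at $s_c$.

If $|s|=s_c$ and $s\neq s_c$, then $|R(s)|<R(s_c)$. Hence $|a|,|b|<a_c$, which gives $Q(a)Q(b)\ne0$. The entries (2.2) are polynomials in $\alpha,R$ with non-negative coefficients, divisible by $R$. So the spectral radius is $<1$ there, and (3.4) holds. Thus $s_c$ is the only dominant singularity.

*The null vector.* At $s_c$ the entries of $\ell$ and $C$ are positive. Those of $D$ and $\mathbf k$ are non-negative, and $k_3>0$. Each row of $DC$ is either zero or positive. If $\rho_2=1$, the Perron–Frobenius theorem shows that $\ker(1-DC)$ is spanned by one vector $\mathbf v\geq0$. Then $\ell\cdot\mathbf v>0$ and $\mathbf k\cdot C\mathbf v>0$.

*The case $\rho_1=1$.* Since $Q'(a_c)<0$, the curve is critical with $m=1$. The point is ordinary if $\rho_2<1$ and dual if $\rho_2=1$, with $\kappa>0$ in both cases. Theorem 3.1 gives, for some $c'>0$,
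$$\hat f_g\sim B_g\,c'^{\,g-1}(1-s/s_c)^{-\eta(g-1)},\tag{3.5}$$
with $(\eta,B_g)=(\frac52,F_g)$ or $(\frac53,\bar F_g)$ respectively.

The Painlevé I recursion gives $F_g>0$ for $g\geq2$. It follows that $(-\partial_t)^kF_g>0$ whenever $2g-2+k>0$. So $\bar F_g>0$ as well.

*The case $\rho_1<1=\rho_2$.* All vertex tensors are now analytic in $(\mathbf q,\mathbf p,s)$. Put
$$\kappa_3=\nabla^3f_0(\mathbf v,\mathbf v,\mathbf v)+\nabla^3U_0(C\mathbf v,C\mathbf v,C\mathbf v)>0 .$$
Expand (2.9) to second order and pair it with $C\mathbf v$. We get $\mathbf w=-\varsigma\mathbf v+O(\varsigma^2)$, where $\varsigma>0$ and
$$\tfrac12\kappa_3\varsigma^2\sim(\mathbf k\cdot C\mathbf v)(s_c-s).$$
The kernel of $\Pi^{-1}$ at $s_c$ is spanned by $\mathsf v=(\mathbf v,C\mathbf v)$. First order perturbation theory gives $\Pi\sim\mathsf v\mathsf v^{\mathsf T}/(\kappa_3\varsigma)$.

A graph of $\mathcal G_{g,0}$ has at most $3g-3$ edges, with equality exactly when all its vertices are trivalent of genus $0$. Summing over colours gives $\hat f_g\sim G_g(\kappa_3\varsigma^3)^{1-g}$. This is (3.5) with $(\frac32,G_g)$.

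In all cases, the transfer theorem for algebraic series [FS] turns (3.5) into the claim. $\square$

## 4 The limit of convergent integrals

We return to section 1.2. We put $\varpi=0$ if there is a wall and $\varpi=1$ otherwise, and
$$\nu=(AN)^{1/(2m+3)} .$$
Since $m\geq1$, we have $\nu^3/N\to0$. The letters $c,c'$ denote positive constants, which may change from line to line.

### 4.1 Baker–Akhiezer functions

Let $\Gamma_\pm$ be the rays $\arg\xi=\pm(\pi-\frac\pi{2m+3})$, and let
$$\vartheta=\frac{(-1)^mc_m}{m+3/2}\,\xi^{m+3/2}+t\,\xi^{1/2},\qquad\Omega=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.$$
We look for a matrix $\Psi(\xi;t)$ which is holomorphic off $\mathbb R\cup\Gamma_\pm$ and is $O(\ln|\xi|)$ at $0$. With all rays oriented from left to right, its jumps $\Psi_-^{-1}\Psi_+$ are
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }\mathbb R_-,\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}\text{ on }\Gamma_\pm,\qquad\begin{pmatrix}1&\varpi\\0&1\end{pmatrix}\text{ on }\mathbb R_+ .$$
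At infinity we require
$$\Psi=\big(1+\Psi_1(t)/\xi+O(\xi^{-2})\big)\,\xi^{-\sigma_3/4}\,\Omega\, e^{-\vartheta\sigma_3},\qquad \sigma_3=\mathrm{diag}(1,-1).$$

Let $\tilde\Psi$ be $\Psi$ multiplied on the right by $\begin{pmatrix}1&0\\\pm1&1\end{pmatrix}$ between $\mathbb R_-$ and $\Gamma_\pm$. Its only jump is $\begin{pmatrix}1&w\\0&1\end{pmatrix}$ on $\mathbb R$, where $w=1_{\xi<0}+\varpi1_{\xi>0}$.

**Lemma 4.1.** *The matrix $\Psi$ exists, and is analytic in $t$, in a complex neighbourhood of the real $t$ axis.*

**Proof.** We follow the vanishing lemma method of [DKMVZ]. The jump of $\tilde\Psi$ is solved by the upper unipotent matrix with entry
$$\frac{1-\varpi}{2\pi i}\ln\xi+\frac\varpi2\operatorname{sgn}\operatorname{Im}\xi .$$
Divide $\tilde\Psi$ by this matrix in the unit disc. Outside the disc, divide $\Psi$ by $\xi^{-\sigma_3/4}\Omega e^{-\vartheta\sigma_3}$.

The new jumps are analytic in $t$, have determinant $1$, have trivial cyclic product at each node, and tend to $1$ exponentially at infinity. Such a problem is Fredholm of index zero [Z]. It is therefore enough to exclude homogeneous solutions for real $t$.

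Let $(\psi,\varphi)$ be a row of a homogeneous solution $\tilde\Psi$. Then $\psi$ is entire and $\varphi_+-\varphi_-=w\psi$. Between $\mathbb R_-$ and $\Gamma_\pm$ we have $\operatorname{Re}\vartheta\leq0$ for large $\xi$. So $\psi e^\vartheta$ and $\varphi e^{-\vartheta}$ are $O(\xi^{-3/4})$ in every direction. Cauchy's theorem for $\varphi(\xi)\overline{\psi(\bar\xi)}$ in each half-plane gives $\int w|\psi|^2=0$. Hence $\psi=0$, and $\varphi$ is entire.

Now $\varphi=O(e^{-c|\xi|^{m+3/2}})$ on two rays close to $\mathbb R_-$, one on each side. By the Phragmén–Lindelöf principle, such a bound also holds on $\mathbb R_-$. So $\varphi e^{-\vartheta}$ is bounded in the upper half-plane and decays faster than exponentially on a boundary half-line. It must vanish. $\square$

With $(\psi,\tilde\psi)$ the first column of $\tilde\Psi$, we define
$$K_t(\xi,\xi')=\frac{\psi(\xi')\tilde\psi(\xi)-\tilde\psi(\xi')\psi(\xi)}{2\pi i\,(\xi-\xi')},\qquad\frac{\tau'(t)}{\tau(t)}=i\,(\Psi_1)_{12},\qquad\tau(0)=1 .$$
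Let $\mathbb P^t$ be the determinantal process with kernel $K_t$ and reference measure $w\,d\xi$. Its existence, and the positivity of $\tau$, follow from proposition 4.1.

Without a wall, this is the real $(2m+1,2)$ kernel of [CV, CIK, Cl]. For the wall, see [DJM], and [CK] in the case $m=0$.

### 4.2 Parametrices for the single-trace model

Let $\mathbb E_0$ be the expectation for the potential $V_{\mathbf q_c}$ on $I$. Set
$$\mathbf X=N(\mathbf p-\mathbf p_c),\qquad\mathcal L_N(\theta)=\ln\mathbb E_0\,e^{\theta\cdot\mathbf X}.$$
Tilting by $e^{\theta\cdot\mathbf X}$ produces the potential with $\mathbf w=\theta/N$. We test the rescaled eigenvalues $\xi_i=\nu^2(\lambda_i-a_c)$ with
$$\mathcal O=\exp\Big(-\sum_if(\xi_i)\Big),$$
where $f\geq0$ is continuous with compact support.

Define the analytic function $\Phi$ by $\Phi(0)=0$ and
$$\nabla\Phi(\mathbf w)=\mathbf p(a_c,\mathbf q_c+\mathbf w)-\mathbf p_c .$$
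Thus $\Phi=\frac12\mathbf w\cdot C\mathbf w+O(|\mathbf w|^3)$.

Let $\mu_{\mathbf w}$ be the equilibrium measure of $V_{\mathbf q_c+\mathbf w}$. Write the planar free energy $\lim N^{-2}\mathcal L_N(N\mathbf w)$ as $\Phi+\Sigma$. Its gradient is $\mathbf p(\mu_{\mathbf w})-\mathbf p_c$.

**Proposition 4.1.** *Fix $L>0$.*

*(a) Uniformly for $|\theta|\leq L\nu$, with $t=-\ell\cdot\theta/\nu$,*
$$\mathbb E_0\big[e^{\theta\cdot\mathbf X}\mathcal O\big]=e^{\theta\cdot C\theta/2}\big(\tau(t)\,\mathbb E^t[\mathcal O]+o(1)\big).$$

*(b) For all small $\mathbf w$ in the cone $|\mathbf w|\leq L|T|$,*
$$\mathcal L_N(N\mathbf w)=N^2(\Phi+\Sigma)(\mathbf w)+O\big(\ln(2+N|\mathbf w|/\nu)\big).$$
*In this cone, $\Sigma=0$ if there is a wall and $T<0$. In the other cases, $\Sigma\sim-c\,T|T|^{1+1/(m+1)}$.*

*(c) As $t\to+\infty$, $\tau'/\tau$ has the asymptotic expansion $\sum_{g\ge0}F_g'(t)$.*

**Proof.** Let $Y$ be the Riemann–Hilbert matrix of the orthogonal polynomials for $e^{-NV_{\mathbf q}}$ on $I$. The mean of $\operatorname{tr}(x-M)^{-1}$ is $(Y^{-1}Y')_{11}$. The correlation kernel is
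$$e^{-N(V_{\mathbf q}(x)+V_{\mathbf q}(x'))/2}\;\frac{(Y(x')^{-1}Y(x))_{21}}{2\pi i(x-x')}.$$

We normalize $Y$ with the signed measure of (2.1) and open lenses, as in [DKMVZ, CV]. Put $\phi=\int_a^x\hat y$. The resulting matrix $S$ tends to $1$ at infinity. Its jump is $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ on $(b,a)$. It is lower unipotent with entry $e^{2N\phi}$ on the lips, and upper unipotent with entry $e^{-2N\phi}$ on $I\setminus[b,a]$.

The outer parametrix is
$$S^\infty=\Omega^{-1}\Big(\frac{x-a}{x-b}\Big)^{-\sigma_3/4}\Omega .$$
In a fixed disc around $b$ we use the Airy parametrix, which matches $S^\infty$ up to $O(1/N)$. Away from the two endpoints, the unipotent jumps are exponentially close to $1$, by the hypotheses on $\mu_c$. We denote by $\mathcal R$ the quotient of $S$ by the parametrices.

*(a)* Take $a=a_c$, and let $\phi_c$ be $\phi$ at $\mathbf w=0$. In a small fixed disc around $a_c$, define $\xi(x)$ and $t(x)$ by
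$$\frac{(-1)^mc_m}{m+3/2}\,\xi^{m+3/2}=N\phi_c,\qquad t(x)\,\xi^{1/2}=N(\phi-\phi_c).$$
Both functions are holomorphic. We have $\xi=\nu^2(x-a_c)(1+O(x-a_c))$, and by (2.4),
$$t(x)=t+o(1)+O(x-a_c).$$
If the disc is small enough, lemma 4.1 applies at every value $t(x)$.

The matrix
$$E(x)\,\Psi(\xi(x);t(x))\,e^{N\phi\sigma_3},\qquad E=S^\infty\Omega^{-1}\xi^{\sigma_3/4},$$
has the same jumps as $S$ in the disc. On the boundary, its quotient by $S^\infty$ is
$$1+(\Psi_1)_{12}\sqrt{\frac{x-b}{(x-a)\,\xi}}\;\Omega^{-1}\begin{pmatrix}0&1\\0&0\end{pmatrix}\Omega+O(\nu^{-2}).$$
The middle term is $O(1/\nu)$ there, and has a simple pole at $a_c$. So $\mathcal R=1+O(1/\nu)$, and outside the disc $\mathcal R-1$ is the polar part of that term, up to $O(\nu^{-2})$.

Substituting in $(Y^{-1}Y')_{11}$, we find that the mean resolvent is
$$N\big(\tfrac12V'_{\mathbf q}-\hat y\big)-\frac1\nu\,\frac{\tau'(t)}{\tau(t)}\,e(x)+o(1/\nu).$$
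Taking moments gives
$$\nabla\mathcal L_N(\theta)=N\nabla\Phi(\theta/N)-\frac\ell\nu\,\frac{\tau'(t)}{\tau(t)}+o(1/\nu).\tag{4.1}$$
Integrating, and using $\nu^3/N\to0$, proves (a) for $\mathcal O=1$.

Next, $E\,\nu^{-\sigma_3/2}$ is holomorphic and bounded, and so is its inverse. Therefore
$$E(x')^{-1}\mathcal R(x')^{-1}\mathcal R(x)E(x)=1+O(|\xi-\xi'|/\nu).$$
The rescaled correlation kernel thus converges to $K_t$, locally uniformly. The mean of $\mathcal O$ is a Fredholm determinant on a compact set, so it converges too.

*(b)* Put $\rho=|T/A|^{1/(m+1)}$ and $\hbar=1/(N\rho^{m+3/2})$. We choose the endpoint as follows.

- If there is a wall and $T<0$, take $a=a_c$. By lemma 2.2, at scale $\rho$ the curve tends to
$$-\frac{1+2c_m(-\xi)^{m+1}}{2\sqrt\xi},$$
whose numerator is positive for $\xi\leq0$.
- Otherwise take the real solution of $y_0=0$ with $\epsilon\sim\rho\operatorname{sgn}T$. The curve tends to (2.7) with $u=\operatorname{sgn}T$, and
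$$\frac yz=(m+1)\int_0^1\big(u-z^2(1-\zeta^2)\big)^md\zeta .$$
This is positive for $\xi\leq0$ when $u=1$. It is positive for all real $\xi$ when $m$ is even.

The $m+1$ zeros of $h$ near $a_c$, rescaled by $\rho$, converge to those of the limit curve. Factoring them out of $h$ has two consequences.

First, the measure is positive and satisfies the variational inequality, so it equals $\mu_{\mathbf w}$. Integrating (2.6) along the ray through $\mathbf w$ gives the claims about $\Sigma$.

Second, let the lips leave $a$ at a small fixed angle. Then, outside a disc $|x-a|\leq c\rho$, the unipotent jumps near $a$ are $1+O(e^{-c'N|x-a|^{m+3/2}})$.

In that disc we use the Bessel parametrix in the first case, and the Airy parametrix in the second [DKMVZ, KMVV]. On the boundary each has an expansion $S^\infty(1+\sum_kJ_k(N\phi)^{-k})$, with constant matrices $J_k$, and $|N\phi|\asymp1/\hbar$.

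Conjugate $\mathcal R$ by $\rho^{\sigma_3/4}\Omega$. Its jump then differs from $1$ by

- $O(\hbar)$ on the small circle;
- $O(\rho^{-1/2}/N)=O(\rho\hbar)$ on the circle around $b$;
- $O(r^{1/2}e^{-cr^{m+3/2}/\hbar})$ elsewhere, where $r=|x-a|/\rho$.

The $L^\infty$, $L^2$ and $L^1$ norms of this difference are $O(\hbar)$, $O(\rho^{1/2}\hbar)$ and $O(\rho\hbar)$. The contours are made of a bounded number of segments and arcs, so their Cauchy operators are uniformly bounded on $L^2$.

For small $\hbar$, the Neumann series shows that the conjugated $\mathcal R$ is $1+O(\rho\hbar)$ on a large fixed circle. Undoing the conjugation costs a factor $\rho^{-1/2}$. Hence
$$\nabla\mathcal L_N(N\mathbf w)=N\nabla(\Phi+\Sigma)(\mathbf w)+O(\rho^{1/2}\hbar),\qquad\rho^{1/2}\hbar\asymp\frac1{N|\mathbf w|}.\tag{4.2}$$
Where $\hbar$ is not small, we have $N|\mathbf w|=O(\nu)$. There (a) applies and $N^2\Sigma=O(1)$. Integrating (4.2) along the ray proves (b).

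*(c)* For $T>0$, solve the jumps on the two circles to higher order in $1/N$ before applying the same estimates. Each order gains a factor $\hbar$. This refines (4.2) into a $1/N$ expansion with remainder $O(\rho^{1/2}\hbar^{2G-1})$, for any $G$.

At fixed $\mathbf w$ the potential is one-cut regular. So the correction terms are $N^{1-2g}\nabla f_g$, for $1\le g<G$ [BG, E].

Now fix a large $t$, take $\mathbf w$ on a fixed ray with $T=\nu t/N$, and let $N\to\infty$. Then $\rho=u/\nu^2$. Comparing with (4.1), and using (2.6) and lemma 2.3, gives
$$\frac{\tau'}\tau=\sum_{g<G}F_g'(t)+O\big(u^{1/2-(2G-1)(m+3/2)}\big).\qquad\square$$

### 4.3 Double scaling limit and mixtures of kernels

**Theorem 4.1.** *Consider the law (1.2), under the hypotheses of section 1.2, and the points $\xi_i=\nu^2(\lambda_i-a_c)$.*

*(i) At an ordinary point, suppose that $\kappa(s_c-s)N/\nu\to t\in\mathbb R$. Then the points converge in law to $\mathbb P^t$, and*
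$$Z\sim z_N\,e^{N^2Z_{\rm reg}(s)}\,\tau(t).$$

*(ii) At a dual point with a wall, suppose that $\kappa(s_c-s)N\nu\to\bar t>0$. Then $\bar\tau(\bar t)$ is finite, the points converge in law to the mixture (1.1), and*
$$Z\sim z_N\,e^{N^2Z_{\rm reg}(s)}\,\bar\tau(\bar t).$$
*As $\bar t\to\infty$, $\ln\bar\tau$ has an asymptotic genus expansion, whose terms for $g\geq2$ are the $\bar F_g$ at $\beta u^{m+2}=\bar t$.*

*(iii) Without a wall, there is no dual point.*

*In (i) and (ii), $Z_{\rm reg}$ is analytic at $s_c$, and $z_N$ does not depend on $s$.*

**Proof.** Put $H=C^{-1}-D$, so that $1-DC=HC$. Put also
$$\tilde U(\mathbf r;s)=U_0(\mathbf p_c+\mathbf r;s)-U_0(\mathbf p_c;s)-\mathbf q_c\cdot\mathbf r .$$
Up to the factor $e^{N^2U_0(\mathbf p_c;s)}$ and a factor independent of $s$, the product of $Z$ and the mean of $\mathcal O$ equals
$$\mathcal I(\mathcal O)=\mathbb E_0\big[e^{N^2\tilde U(\mathbf X/N;s)}\,\mathcal O\big].$$
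In both regimes $\delta=O(\nu/N)$. So, for $\mathbf X=O(\nu)$,
$$N^2\tilde U=\tfrac12\mathbf X\cdot C^{-1}\mathbf X-\tfrac12\mathbf X\cdot H\mathbf X+N\delta\,\mathbf k\cdot\mathbf X+o(1).\tag{4.3}$$

**Step 1: minimality.** Let $\mathbf w$ lie in a cone of proposition 4.1, and let $\mathbf r=\mathbf p(\mu_{\mathbf w})-\mathbf p_c$. By (2.6),
$$\mathbf r=C\mathbf w+O\big(|\mathbf w|^{1+1/(m+1)}\big).$$
The single-trace energy of $\mu_{\mathbf w}$ is the Legendre transform of $\Phi+\Sigma$. Hence
$$\begin{aligned}0\leq\mathcal E(\mu_{\mathbf w})-\mathcal E(\mu_c)&=\mathbf w\cdot\mathbf r-\Phi(\mathbf w)-\Sigma(\mathbf w)-\tilde U(\mathbf r;s_c)\\&=\tfrac12\mathbf r\cdot H\mathbf r-\Sigma(\mathbf w)+O\big(|\mathbf w|^{2+2/(m+1)}\big).\end{aligned}\tag{4.4}$$
The directions with $T\neq0$ are dense, so $H\geq0$.

Suppose that the point is dual and that there is no wall. Take $\mathbf w=-T\mathbf v$ with $T<0$. Since $HC\mathbf v=0$, the last line of (4.4) is equivalent to $-c|T|^{2+1/(m+1)}<0$. This contradiction proves (iii).

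**Step 2: the critical window.** We use the Gaussian identity
$$e^{\mathbf X\cdot C^{-1}\mathbf X/2}=\mathrm{const}\int_{\mathbb R^d}e^{\theta\cdot\mathbf X-\theta\cdot C\theta/2}\,d\theta .\tag{4.5}$$
Restricting the integral to a set which contains a large fixed ball around $C^{-1}\mathbf X$ causes an arbitrarily small relative error.

Let $\theta=O(\nu)$, with $-\ell\cdot\theta/\nu\to t$. Apply proposition 4.1(a) at $\theta+\theta'$, for each fixed $\theta'$. This gives convergence of Laplace transforms, and therefore:

$(*)$ Under the measure $e^{\theta\cdot\mathbf X-\theta\cdot C\theta/2}\,\mathcal O\,d\mathbb P_0$, the distribution of $\mathbf X-C\theta$ tends to $\tau(t)\,\mathbb E^t[\mathcal O]$ times the centered Gaussian law of covariance $C$.

At an ordinary point $H>0$. Put $\mathbf X_*=N\delta H^{-1}\mathbf k$, so that $-\ell\cdot C^{-1}\mathbf X_*/\nu\to t$. Insert in $\mathcal I(\mathcal O)$ a continuous compactly supported cutoff $\psi(\mathbf X-\mathbf X_*)$. Use (4.3), (4.5), $(*)$ and dominated convergence. The integral over $\theta$ absorbs the Gaussian shift, and we obtain
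$$\mathrm{const}\cdot e^{\mathbf X_*\cdot H\mathbf X_*/2}\Big(\tau(t)\,\mathbb E^t[\mathcal O]\int\psi(\mathbf x)\,e^{-\mathbf x\cdot H\mathbf x/2}d\mathbf x+o(1)\Big).\tag{4.6}$$

At a dual point, write
$$\mathbf X=-\nu\,\mathsf t\,C\mathbf v+\mathbf x,\qquad\theta=-\nu t\,\mathbf v+\theta^\perp,\qquad\ell\cdot C^{-1}\mathbf x=\ell\cdot\theta^\perp=0 .$$
The form $H$ is positive definite in $\mathbf x$. For bounded $(\mathsf t,\mathbf x)$, the second and third terms of (4.3) add up to $-\frac12\mathbf x\cdot H\mathbf x+\bar t\,\mathsf t+o(1)$. Also $d\theta=\mathrm{const}\cdot\nu\,dt\,d\theta^\perp$. With a cutoff $\psi(\mathsf t,\mathbf x)$, the same argument gives
$$\mathrm{const}\cdot\nu\Big(\iint\psi(t,\mathbf x)\,e^{\bar tt}\,\tau(t)\,\mathbb E^t[\mathcal O]\,e^{-\mathbf x\cdot H\mathbf x/2}\,dt\,d\mathbf x+o(1)\Big).\tag{4.7}$$

It remains to remove the cutoffs. For this we may take $\mathcal O=1$.

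**Step 3: a bound on unit cubes.** Fix a small $r_0>0$. By the large deviation principle [AGZ] and the uniqueness of $\mu_c$, the event $|\mathbf X|\geq r_0N$ contributes $O(e^{-cN^2})$.

For $|\mathbf r|\leq r_0$, define $\mathbf w$ by $\nabla\Phi(\mathbf w)=\mathbf r$. Put
$$J(\mathbf r;s)=\mathbf w\cdot\mathbf r-\Phi(\mathbf w)-\tilde U(\mathbf r;s),\qquad\Xi=\mathcal L_N(N\mathbf w)-N^2\Phi(\mathbf w).$$
The function $J$ is analytic. Its gradient is $\mathbf w-\nabla\tilde U$, and its Hessian at the critical point is $H$.

On a unit cube containing $N\mathbf r$, bound $N^2\tilde U-N\mathbf w\cdot\mathbf X$ by Taylor's formula, and then integrate $e^{N\mathbf w\cdot\mathbf X}$. The cube contributes to $\mathcal I(1)$ at most
$$c'\exp\big(-N^2J+c'N|\nabla J|+\Xi\big).\tag{4.8}$$

Proposition 4.1(a) gives $\Xi=O(1)$ when $N\mathbf w=O(\nu)$. We claim that, for any $\eta>0$, if $r_0$ is small enough,
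$$\Xi\leq\eta N^2|\mathbf w|^2+c'\ln(2+N|\mathbf w|/\nu).\tag{4.9}$$
In the cone $|\mathbf w|\leq L|T|$ this follows from proposition 4.1(b).

Outside the cone, fix $\mathbf v_0$ with $\ell\cdot\mathbf v_0=1$. For large $L$, the two points $\mathbf w\pm3|\mathbf w|\mathbf v_0/L$ lie in the cone. Since $\mathcal L_N$ is convex, we may interpolate between them. This costs $O(N^2|\mathbf w|^2/L^2)$, which proves (4.9).

**Step 4: tails at an ordinary point.** The function $J(\cdot\,;s)$ is uniformly convex. Its minimum is at $(\mathbf X_*+o(1))/N$, where $N^2J=-\frac12\mathbf X_*\cdot H\mathbf X_*+o(1)$.

Use $\Xi=O(1)$ for $|N\mathbf r|\leq2|\mathbf X_*|+\nu$, and (4.9) beyond. Then (4.8) is at most
$$c'\,e^{\mathbf X_*\cdot H\mathbf X_*/2}\,e^{-c|N\mathbf r-\mathbf X_*|^2}.$$
This is summable over cubes, so we may take $\psi=1$ in (4.6). That proves (i), with
$$Z_{\rm reg}=U_0(\mathbf p_c;s)+\tfrac12\delta^2\,\mathbf k\cdot H^{-1}\mathbf k .$$

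**Step 5: tails at a dual point.** By the Morse lemma with parameter $T=-\ell\cdot\mathbf w$, there are analytic coordinates $(T,\zeta)$ such that
$$J(\mathbf r;s_c)=|\zeta|^2+j(T),\qquad j(T)=O(T^3).$$
On $\zeta=0$ we have $\mathbf w=-T\mathbf v+O(T^2)$. For $T<0$ this curve lies in a cone where $\Sigma=0$. So (4.4) gives $j(T)\geq0$ for $T<0$.

Since $j$ is analytic, $j'^2\leq c'|j|$. The gradient term in (4.8) is therefore at most $\frac12N^2(|\zeta|^2+|j|)+c'$.

Put $t=NT/\nu$. We have $\mathbf k\cdot\mathbf r=-\kappa T+O(|\zeta|+T^2)$. Replacing $s_c$ by $s$ thus adds to $-N^2J$ the quantity
$$\bar tt+O\big((r_0+o(1))|t|+N|\zeta|/\nu\big).$$
Write $T_+=\max(T,0)$. For small $r_0$, the bound (4.8) becomes
$$c'\exp\Big(-\tfrac13N^2|\zeta|^2+\bar tt+\tfrac12\bar t|t|+c'N^2T_+^3+\Xi\Big).$$

- If $|\zeta|\leq|T|$, we are in a fixed cone, and
$$\Xi\leq-cN^2T_+^{2+1/(m+1)}+c'\ln(2+|t|).$$
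The first term is a negative multiple of $t_+^{2+1/(m+1)}$. For $t>0$ it absorbs both $N^2T_+^3$ and the terms linear in $t$. For $t<0$, the linear terms equal $-\frac12\bar t|t|$.
- If $|\zeta|\geq|T|$, then $|\mathbf w|=O(|\zeta|)$ and $|t|\leq N|\zeta|/\nu$. By (4.9), the term $-\frac13N^2|\zeta|^2$ absorbs all the others.

In both cases the cube contributes at most $c'e^{-cN^2|\zeta|^2-c|t|}$.

There are $O(\nu)$ cubes per unit box in $(t,N\zeta)$. Also, $(\mathsf t,\mathbf x)$ stays bounded when $(t,N\zeta)$ does, because $\nu^2/N\to0$. So the integral (4.7) converges for $\psi=1$, and we may remove the cutoff. This proves the limits in (ii), with $Z_{\rm reg}=U_0(\mathbf p_c;s)$.

Finally, the part $t\leq0$ of $\bar\tau$ stays bounded as $\bar t\to\infty$. Laplace's method applies to the rest, by proposition 4.1(c). Its coefficients are the graph sums (3.1). $\square$

### 4.4 Example

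Let us check that case (ii) occurs for every $m\geq1$. Take $I=[-5,0]$, and let $\mu_c$ have density proportional to $|x|^{m+1/2}\sqrt{x+4}$ on $[-4,0]$. This is the equilibrium measure of a polynomial $V$ of degree $m+2$. It has a single singular point, and $C_{11}=\ell_1=1$.

Multiply the weight $e^{-N\operatorname{tr}V(M)}$ by
$$\exp N^2\Big(\frac{r^2}2-Br^3-B'r^4+(s-s_c)\,r\Big),\qquad r=\frac1N\operatorname{tr}M-\int x\,d\mu_c .$$
Then $\mathbf v=(1,0,\dots,0)$ and $\kappa=1$, so the point is dual.

It remains to see that $\mu_c$ is the unique minimizer. For a measure with small $r$, the Legendre inequality at $\mathbf w=r\mathbf v$ gives
$$\mathcal E(\mu)-\mathcal E(\mu_c)\geq-\Sigma(r\mathbf v)+O(|r|^3)+Br^3+B'r^4 .$$
For small $r>0$ this is positive if $B$ is large. For small $r<0$ it is positive because $-\Sigma\sim c|r|^{2+1/(m+1)}$. For the other non-zero values of $r$, we choose $B'$ so large that $r^2/2-Br^3-B'r^4<0$. At $r=0$, uniqueness follows from that of the single-trace equilibrium measure.

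For $m=1$ we obtain a probability law on hermitian matrices whose double scaled free energy has the second expansion of section 1.1.

## 5 Conclusion

The $(2m+1,2)$ limit does not require a single-trace action, nor a determinantal structure at finite $N$. It holds whenever $1-DC$ is invertible. When this matrix degenerates generically, the time $t$ becomes a random variable with density proportional to $e^{\bar tt}\tau(t)$. The Laplace transform of [KH] is then valid in every genus. With a wall, it is also the limit of a convergent integral, and without a wall the corresponding measure is never a minimizer.

We have not treated the more degenerate Hessians, whose kernel has dimension at least two or is annihilated by $\ell$. They do not arise in theorem 3.2. In general one expects them to lead to transforms in the higher KdV times, as in [KH, BDKS]. We have also left aside models with two critical edges, such as bipartite maps.
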